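\documentclass{amsproc}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ud}{\overline{\dim}_{\Phi}}
\newcommand{\ld}{\underline{\dim}_{\Phi}}
\newcommand{\uN}{\overline{N}}
\newcommand{\lN}{\underline{N}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Ex}{\mathbb{E}}

\begin{document}
\title[Dimensions of random complementary sets]{Assouad-like dimensions of
random complementary sets: a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garc\'{\i}a, Hare and Mendivil stated four formulas for the almost sure upper
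and lower $\Phi$-dimensions of the set obtained by putting the gaps of a Cantor
set in random order. We give a short, self-contained proof of three of them,
two under weaker assumptions on $\Phi$. The fourth, for the lower dimension
when $\Phi$ is large, is false: for example, the lower quasi-Assouad dimension
is almost surely zero. We prove the formula that replaces it. All the results
come from elementary bounds on the largest and smallest parts of a random
composition of an integer.
\end{abstract}

\maketitle

\section{Introduction}

The dimensions of Assouad \cite{A} and Larman \cite{L} measure the thickest and
thinnest parts of a set, by counting the balls of radius $r$ needed to cover a
piece of size $R$. The quasi-Assouad dimensions \cite{CDW,LX} and the Assouad
spectra \cite{FY} disregard pairs of scales that are too close together. The
$\Phi$-dimensions of Garc\'{\i}a, Hare and Mendivil \cite{GHMPhi} prescribe the
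separation through the condition $r\le R^{1+\Phi(R)}$.

A decreasing sequence $a$ with sum one determines the family $\mathcal{C}_a$ of
closed subsets of $[0,1]$ whose gaps have the lengths $a_j$. These are its
complementary sets, and one of them is the Cantor set $C_a$. The range of the
Hausdorff dimension on $\mathcal{C}_a$ was found by Besicovitch and Taylor
\cite{BT}, and the Assouad-like dimensions were treated in \cite{GHMA,GHMPhi}.

Hawkes \cite{Haw} considered the member $E$ of $\mathcal{C}_a$ whose gaps are in
uniformly random order. Put $\Psi(x)=\log|\log x|/|\log x|$. The main theorem
of \cite{GHM} asserts that, for a level comparable sequence $a$, almost surely
\begin{align*}
\text{(U1)}\quad &\ud E=\ud C_a, & \text{(L1)}\quad &\ld E=\ld C_a,
 &&\text{if }\Phi\gg\Psi;\\
\text{(U2)}\quad &\ud E=1, & \text{(L2)}\quad &\ld E=0,
 &&\text{if }\Phi\ll\Psi.
\end{align*}
The same threshold occurs for Galton--Watson trees \cite{Tr,BRT}. The recent
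survey \cite{ACM} reports the theorem in this form, and we know of no other
proof and no earlier correction.

\emph{The theorem cannot be proved as stated, because \textup{(L1)} is false.}
We prove the other three assertions in full, disprove (L1), and find the true
value of the lower dimension.

\begin{theorem*}
Let $a$ be level comparable. There is $\delta>0$ such that almost every
$E\in\mathcal{C}_a$ has the following properties, for all dimension functions
$\Phi$ at once.
\begin{enumerate}
\item[(i)] If $\Phi\gg\Psi$, then $\ud E=\ud C_a$.
\item[(ii)] If $\Phi\le\Psi$ near $0$, then $\ud E=1$.
\item[(iii)] If $\Phi\le\delta$ near $0$, then $\ld E=0$.
\item[(iv)] If $\Phi\gg\Psi$, then $\ld C_a>0$ and $\ld E$ is given by formula
\eqref{eq:lowerE}. The two are equal if $\Phi(x)\to\infty$ as $x\to0$. For the
middle-third Cantor set they are equal only in that case.
\end{enumerate}
\end{theorem*}

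Parts (i), (ii) and (iii) contain (U1), (U2) and (L2). Parts (iii) and (iv)
show that (L1) fails for every level comparable sequence, already for the
constant function $\Phi=\delta$. Parts (ii) and (iii) also cover the case
$\Phi=\Psi$, which was left open in \cite[Remark 5.7]{GHM}. Taking $\Phi$
constant gives the following; the last inequality uses the bound in
\eqref{eq:lowerC}.

\begin{corollary}
If $a$ is level comparable, then for almost every $E\in\mathcal{C}_a$,
\[
\dim_{qA}E=\dim_{qA}C_a,\qquad \dim_AE=1,\qquad
\dim_LE=\dim_{qL}E=0<\dim_{qL}C_a .
\]
\end{corollary}

The argument in \cite{GHM} has a separate probabilistic proof for each
assertion. It draws on binomial tail bounds, two theorems on balls in bins, and
the deterministic theory of \cite{GHMPhi}. Here there is one geometric lemma
and one probabilistic lemma, and the only outside result needed for the Theorem
is the first Borel--Cantelli lemma. Two observations make this possible. First,
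the long gaps cut the list of shorter gaps into a uniformly random composition,
whose law is explicit. Second, a single bound on the largest part controls the
lengths of all the construction intervals. Up to logarithmic factors, covering
numbers then become counts of intervals, and the hypothesis $\Phi\gg\Psi$ makes
those factors negligible.

Several ideas are borrowed. The construction by levels, and the use of a
crowded interval for (ii) and an empty one for (iii), come from \cite{GHM}.
Counting descendants in a tree is also the method of \cite{Tr}.
Lemma~\ref{lem:prob} is a discrete form of classical facts about the random
division of an interval \cite[Chapter I]{Fe}: the longest of $m$ pieces has
length about $(\log m)/m$ and the shortest about $1/m^2$. This square is what
defeats (L1). A similar doubling of exponents occurs at the thin points of a
stable subordinator, studied by Hu and Taylor \cite{HT}.

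\section{Background}

\subsection{Definition of the $\Phi$-dimensions}

We write $f\lesssim g$ if $f\le Cg$ for a constant $C$ that does not depend on
points, scales or levels, and $f\sim g$ if $f\lesssim g\lesssim f$. The
notation $f\ll g$ means that $f(x)/g(x)\to0$ as $x\to0$, and $t^+=\max(t,0)$.
Balls are closed, and $N_r(F)$ is the smallest number of balls of radius $r$
covering $F$. For a compact set $E\subseteq\mathbb{R}$ put
\[
\uN(R,r)=\sup_{x\in E}N_r(B(x,R)\cap E),\qquad
\lN(R,r)=\inf_{x\in E}N_r(B(x,R)\cap E).
\]

\begin{definition}[\cite{GHMPhi}]
A \textbf{dimension function} is a map $\Phi:(0,1)\to[0,\infty)$ for which
$R^{1+\Phi(R)}$ is non-decreasing in $R$. Call $(R,r)$ \textbf{admissible} if
$0<r\le R^{1+\Phi(R)}$. The \textbf{upper $\Phi$-dimension} $\ud E$ is the
infimum of the $\alpha$ such that $\uN(R,r)\lesssim(R/r)^\alpha$ for all
admissible pairs with $R$ small. The \textbf{lower $\Phi$-dimension} $\ld E$ is
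the supremum of the $\alpha$ such that $\lN(R,r)\gtrsim(R/r)^\alpha$ for all
such pairs.
\end{definition}

The choice $\Phi=0$ gives $\dim_A$ and $\dim_L$. The limits as a positive
constant $\Phi$ tends to $0$ are $\dim_{qA}$ and $\dim_{qL}$. Both
$\Phi$-dimensions of a non-empty compact subset of the line lie in $[0,1]$.

\subsection{A basic property of large $\Phi$}

Below, $\limsup$ and $\liminf$ are taken over all admissible pairs as $R\to0$.

\begin{lemma}\label{lem:log}
Let $\Phi\gg\Psi$. Then, uniformly over admissible pairs as $R\to0$, we have
$R/r\to\infty$ and $\log|\log r|=o(\log(R/r))$. Moreover,
\[
\ud E=\limsup\frac{\log\uN(R,r)}{\log(R/r)},\qquad
\ld E=\liminf\frac{\log\lN(R,r)}{\log(R/r)},
\]
and these limits are unaffected if $\uN$ and $\lN$ are changed by factors
$|\log r|^{O(1)}$.
\end{lemma}

\begin{proof}
Admissibility gives
\[
\log(R/r)\ge\Phi(R)|\log R|=\frac{\Phi(R)}{\Psi(R)}\log|\log R| .
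\]
Also $|\log r|=|\log R|+\log(R/r)\le|\log R|\cdot\log(R/r)$ for small $R$.
These two facts prove the first claim. Since $R/r\to\infty$, the constants in
the definition play no role, and the other claims follow.
\end{proof}

\section{Complementary sets and the random model}

\subsection{Complementary sets and the associated Cantor set}

Let $a=(a_j)$ be positive and non-increasing with sum $1$, and put
$s_n=2^{-n}\sum_{j\ge2^n}a_j$. We assume throughout that $a$ is \textbf{level
comparable}: there are constants $\kappa,\tau,\lambda$ with
\[
a_j\le\kappa a_{2j}\qquad\text{and}\qquad
0<\tau\le s_{n+1}/s_n\le\lambda<1/2 .
\]
Write $b_n=a_{2^n}$. The number $s_n-2s_{n+1}$ is the average of the $a_j$ with
$2^n\le j<2^{n+1}$, so it lies between $b_{n+1}$ and $b_n$. Hence
$(1-2\lambda)s_n\le b_n\le\kappa s_n$, and
\begin{equation}\label{eq:b}
\tau^{k-n}\lesssim b_k/b_n\lesssim\lambda^{k-n}\qquad(0\le n\le k).
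\end{equation}
The \textbf{level} of a small number $R>0$ is the integer $n$ with
$b_{n+1}\le R<b_n$. By \eqref{eq:b}, $R\sim b_n$ and $n\sim|\log R|$.
\emph{Whenever a pair $r\le R$ is given, $n$ denotes the level of $R$ and
$k\ge n$ the level of $r$.}

A set in $\mathcal{C}_a$ has the form $E=[0,1]\setminus\bigcup_jJ_j$, where the
\textbf{gaps} $J_j\subseteq(0,1)$ are disjoint open intervals with $|J_j|=a_j$.
Deleting only the gaps with $j<2^n$ leaves $2^n$ closed intervals, possibly
degenerate, called the \textbf{intervals of level $n$}. They cover $E$, their
endpoints lie in $E$, and they are separated by gaps of length at least $b_n$.
Since $E$ is a null set, the length of each is the total length of the gaps
inside it.

For an interval $I$ of level $n$, let $Z_k(I)$ be the number of intervals of
level $k$ that meet $I$. This is one more than the number of gaps
$J_j\subseteq I$ with $j<2^k$; in particular it is $1$ when $k\le n$. Taking
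extrema over the intervals of level $n$, put
\[
X_{n,k}=\max_IZ_k(I),\qquad Y_{n,k}=\min_IZ_k(I).
\]
By the pigeonhole principle, $X_{n,k}\ge2^{k-n}$.

In the \textbf{Cantor set} $C_a$, the $i$th interval of level $n$ from the left
contains the gap with index $2^n+i-1$. Thus $X_{n,k}=Y_{n,k}=2^{(k-n)^+}$ for
$C_a$.

\subsection{Covering numbers of complementary sets}

\begin{lemma}\label{lem:geom}
Suppose that $E\in\mathcal{C}_a$ satisfies
\begin{equation}\label{eq:A}
X_{n,k}\lesssim k\,2^{k-n}\qquad(1\le n\le k).
\end{equation}
\begin{enumerate}
\item[(a)] Every interval of level $k\ge1$ has length $\lesssim kb_k$.
\item[(b)] Let $R$ be small and $r\le R$. Put $p=n+\lceil\log_2n\rceil$, so that
$2^p\le2k\,2^n$. Then
\[
\tfrac12X_{p,k}\le\uN(R,r)\lesssim kX_{n,k},\qquad
\tfrac12Y_{p,k}\le\lN(R,r)\lesssim kY_{n,k}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) An interval of level $k$ contains no gap with index below $2^k$. For
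$j\ge k$ it contains fewer than $X_{k,j+1}$ gaps with index in
$[2^j,2^{j+1})$, each of length at most $b_j$. So its length is at most
\[
\sum_{j\ge k}X_{k,j+1}\,b_j\lesssim b_k\sum_{j\ge k}j\,(2\lambda)^{j-k}
\lesssim kb_k .
\]

(b) For $x\in E$, let $I_j(x)$ be the interval of level $j$ containing $x$.
Since $n\le2^{p-n}$, part (a) gives
\[
|I_p(x)|\lesssim n\lambda^{p-n}b_n\lesssim(2\lambda)^{p-n}R,
\]
so $|I_p(x)|\le R$ when $R$ is small. As $R<b_n$, it follows that
\[
I_p(x)\cap E\ \subseteq\ B(x,R)\cap E\ \subseteq\ I_n(x).
\]
A ball of radius $r<b_k$ meets at most two intervals of level $k$. By (a), each
interval of level $k$ can be covered by $\lesssim k$ such balls. Therefore
\[
\tfrac12Z_k(I_p(x))\le N_r(B(x,R)\cap E)\lesssim kZ_k(I_n(x)).
\]
Now take the supremum and the infimum over $x$.
\end{proof}

\subsection{The random model}

We use the probability measure of \cite{Haw} and \cite[Section 3.3]{GHM}. The
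gaps are placed from left to right according to a random total order on
$\mathbb{N}$ such that
\begin{equation}\label{eq:model}
\text{each ordering of a finite set $F\subseteq\mathbb{N}$ has probability }
1/|F|!\,.
\end{equation}

\begin{lemma}\label{lem:prob}
Almost surely, for all large $k$ and all $1\le n\le k$,
\begin{enumerate}
\item[(a)] $X_{n,k}\le2k\,2^{k-n}$;
\item[(b)] $k^{-3}2^{k-2n}<Y_{n,k}\le\lceil k\,2^{k-2n}\rceil$;
\item[(c)] $X_{k,k+1}>k/3$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $m=2^n$ and $M=2^k$, and list $J_1,\dots,J_{M-1}$ from left to right. By
\eqref{eq:model}, the positions of $J_1,\dots,J_{m-1}$ in this list form a
uniformly random $(m-1)$-element subset $S$ of $\{1,\dots,M-1\}$. The numbers
$Z_k(I)$ for the $m$ intervals of level $n$ are the successive differences
$z_1,\dots,z_m$ of $S\cup\{0,M\}$. So they form a uniformly random composition
of $M$ into $m$ positive parts.

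Let $t_1,\dots,t_m\ge0$ be integers with sum $t$. Subtracting $t_i$ from $z_i$
matches the compositions having $z_i>t_i$ for all $i$ with the compositions of
$M-t$. Hence $\Prob(z_i>t_i\text{ for all }i)$ depends only on $t$, and equals
\[
q(t):=\Prob(z_1>t)=\Prob(\min S>t).
\]
A given position belongs to $S$ with probability
$\rho=(m-1)/(M-1)\in[2^{n-k-1},2^{n-k}]$. This probability only increases if we
know that the earlier positions do not belong to $S$. So
$1-\rho t\le q(t)\le e^{-\rho t}$, and for every integer $t\ge0$,
\begin{gather*}
\Prob(X_{n,k}>t)\le mq(t)\le me^{-\rho t},\\
\Prob(Y_{n,k}>t)=q(mt)\le e^{-\rho mt},\qquad
\Prob(Y_{n,k}\le t)\le\rho mt .
\end{gather*}
Take, in turn, $t=2k\,2^{k-n}$, $t=\lceil k\,2^{k-2n}\rceil$ and
$t=\lfloor k^{-3}2^{k-2n}\rfloor$. The three probabilities are at most
$(2/e)^k$, $e^{-k/2}$ and $k^{-3}$. These bounds are summable over
$1\le n\le k<\infty$, so the Borel--Cantelli lemma gives (a) and (b).

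For (c), consider the levels $n$ and $n+1$. Now $M=2m$, and $m$ of the $2m-1$
positions lie outside $S$. Reveal the first $m/2$ positions one at a time.
Whatever has been seen so far, the next one lies outside $S$ with probability
at least $1/4$. These positions contain $\lfloor2^n/n\rfloor$ disjoint blocks
of $t=\lfloor n/3\rfloor$ consecutive positions. Given the earlier blocks, each
block misses $S$ with probability at least $4^{-t}\ge2^{-2n/3}$, and such a
block forces $X_{n,n+1}\ge t+1>n/3$. Thus, for $n\ge3$,
\[
\Prob(X_{n,n+1}\le n/3)\le\exp\bigl(-2^{-2n/3}\lfloor2^n/n\rfloor\bigr),
\]
which is again summable.
\end{proof}

Call $E$ \textbf{typical} if it satisfies the conclusions of
Lemma~\ref{lem:prob}. This property does not involve $\Phi$. Typical sets and
$C_a$ all satisfy \eqref{eq:A}, so Lemma~\ref{lem:geom} applies to them. The
rest of the proof is deterministic.

\section{Almost sure upper dimensions for complementary sets}

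\subsection{Almost sure upper dimensions for large $\Phi$}

\begin{theorem}\label{thm:UL}
If $\Phi\gg\Psi$ and $E$ is typical, then $\ud E=\ud C_a$.
\end{theorem}

\begin{proof}
For any set in $\mathcal{C}_a$ satisfying \eqref{eq:A}, Lemma~\ref{lem:geom}(b)
and the inequality $X_{p,k}\ge2^{k-p}$ give
\begin{equation}\label{eq:upper}
k^{-1}2^{k-n}\lesssim\uN(R,r)\lesssim k^2\,2^{k-n}.
\end{equation}
Since $k\sim|\log r|$, Lemma~\ref{lem:log} shows that all these sets have the
same upper $\Phi$-dimension.
\end{proof}

\subsection{Almost sure upper dimensions for small $\Phi$}

\begin{theorem}\label{thm:US}
If $\Phi\le\Psi$ near $0$ and $E$ is typical, then $\ud E=1$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:prob}(c), for every large $j$ some interval $I$ of level $j$
contains at least $j/4$ gaps of length at least $b_{j+1}$. Let $x$ be its left
endpoint, and put
\[
R=jb_{j+1}/4\le|I|,\qquad r=R/|\log R|=R^{1+\Psi(R)} .
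\]
By \eqref{eq:b}, $R\to0$ and $|\log R|\sim j$. So $(R,r)$ is admissible for
large $j$, and $r\sim b_j$.

No gap in $I$ is longer than $b_j$, so every point of $[x,x+R]$ is within $b_j$
of $B(x,R)\cap E$. A cover of $B(x,R)\cap E$ by balls of radius $r$ therefore
covers $[x,x+R]$ once the radii are increased to $r+b_j$. Hence
\[
\uN(R,r)\ge\frac{R}{2(r+b_j)}\gtrsim\frac Rr .
\]
As $R/r\to\infty$, this gives $\ud E\ge1$.
\end{proof}

\section{Almost sure lower dimensions for complementary sets}

\subsection{Almost sure lower dimensions for small $\Phi$}

\begin{theorem}\label{thm:LS}
Choose $\delta>0$ with $\tau^{2\delta}>1/2$. If $\Phi\le\delta$ near $0$ and
$E$ is typical, then $\ld E=0$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:prob}(b), $Y_{2j,3j}\le\lceil3j2^{-j}\rceil=1$ for large $j$.
So some interval $I$ of level $2j$ is also an interval of level $3j$. Let $x$
be an endpoint of $I$, and put $R=b_{2j}/2$ and $r=2^{-j}R$. Since
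$R^\delta\gtrsim\tau^{2\delta j}$, this pair is admissible for large $j$. By
Lemma~\ref{lem:geom}(a),
\[
|I|\lesssim jb_{3j}\lesssim j\lambda^jb_{2j}\sim j(2\lambda)^jr ,
\]
so $|I|\le r$ for large $j$. Then $B(x,R)\cap E\subseteq I\subseteq B(x,r)$.
Thus $\lN(R,r)=1$, while $R/r=2^j\to\infty$.
\end{proof}

\subsection{Almost sure lower dimensions for large $\Phi$}

\begin{theorem}\label{thm:LL}
If $\Phi\gg\Psi$ and $E$ is typical, then
\begin{align}
\ld E&=\liminf\frac{(k-2n)^+\log2}{\log(R/r)},\label{eq:lowerE}\\
\ld C_a&=\liminf\frac{(k-n)\log2}{\log(R/r)}\ \ge\ \frac{\log2}{|\log\tau|}.
\label{eq:lowerC}
\end{align}
\end{theorem}

\begin{corollary}\label{cor:LL}
Let $\Phi\gg\Psi$, let $E$ be typical, and put $\theta=\liminf_{x\to0}\Phi(x)$.
If $\theta=\infty$, then $\ld E=\ld C_a$. If $C_a$ is the middle-third Cantor
set, then $\ld C_a=\log2/\log3$, whereas
\[
\ld E=\begin{cases}
0&\text{if }\theta\le1,\\[1mm]
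\Bigl(1-\dfrac1\theta\Bigr)\dfrac{\log2}{\log3}&\text{if }\theta>1.
\end{cases}
\]
\end{corollary}

\begin{proof}
The quotients in \eqref{eq:lowerE} and \eqref{eq:lowerC} differ by at most
$n\log2/\log(R/r)\lesssim1/\Phi(R)$, which gives the first claim. For the
middle-third set, $n\log3=|\log R|+O(1)$ and $k\log3=|\log r|+O(1)$. Write
$r=R^{1+u}$, where $u$ ranges over $[\Phi(R),\infty)$. Up to errors that tend
to zero uniformly, the two quotients are $(1-1/u)^+\log2/\log3$ and
$\log2/\log3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:LL}]
For a typical set, Lemma~\ref{lem:prob}(b) gives
\[
Y_{n,k}\le k\,2^{(k-2n)^+},\qquad
Y_{p,k}\ge\max\bigl(1,k^{-3}2^{k-2p}\bigr)\gtrsim k^{-5}2^{(k-2n)^+}.
\]
(The second estimate is trivial when $p>k$.) By Lemma~\ref{lem:geom}(b),
\[
k^{-5}2^{(k-2n)^+}\lesssim\lN(R,r)\lesssim k^2\,2^{(k-2n)^+}.
\]
For $C_a$, the same lemma gives
$k^{-1}2^{k-n}\lesssim\lN(R,r)\lesssim k\,2^{k-n}$. Both formulas now follow
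from Lemma~\ref{lem:log}. The inequality in \eqref{eq:lowerC} holds because
$R/r\lesssim\tau^{-(k-n)}$.
\end{proof}

This completes the proof of the Theorem stated in the introduction.

\begin{remark}
The proof of (L1) in \cite[Theorem 5.5]{GHM} treats the number of deep gaps in
a given interval $I$ of level $n$ as binomial with success probability
$2^{-n}$. That would make $\Prob(Z_k(I)=1)$ doubly exponentially small in
$k-n$. In fact this probability is $1-q(1)=\rho\sim2^{n-k}$. Among the $2^n$
intervals of level $n$, some therefore stay undivided until nearly level $2n$.
\end{remark}

\subsection{Other readings of the statement}

Two passages of \cite{GHM} could be read in a different way. We check that
neither reading makes all four assertions true. Nothing above depends on this
subsection.

First, \cite[Definition 2.2]{GHM} has $\sup_x$ instead of $\inf_x$ in the lower
dimension. This is a misprint: both \cite{GHMPhi} and the proofs in \cite{GHM}
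use the infimum. If it is taken literally, then (L1) follows from
\eqref{eq:upper} and Lemma~\ref{lem:log}, but (L2) fails for every
$E\in\mathcal{C}_a$. Indeed, the intervals of level $n$ have total length
$2^ns_n\sim2^nR$, so they can be cut into $\lesssim2^n$ pieces of length at
most $R$. Since $N_r(E)\ge2^{k-1}$, one of the pieces shows that
$\uN(R,r)\gtrsim2^{k-n}\gtrsim(R/r)^{\log2/|\log\tau|}$.

Second, \cite[Section 3.3]{GHM} also describes the random order by an
\textbf{insertion rule}: each gap with index in $[2^j,2^{j+1})$ chooses one of
the $2^j$ intervals of level $j$, uniformly and independently. This is not the
law \eqref{eq:model}, since it puts $J_1$ between $J_2$ and $J_3$ with
probability $1/2$ rather than $1/3$. However, the outcome is the same.

\begin{proposition}
Under the insertion rule, parts \textup{(i)} and \textup{(iii)} of the Theorem
hold almost surely, and so does \textup{(ii)} with $\Psi/2$ in place of $\Psi$.
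Thus \textup{(U1)}, \textup{(U2)} and \textup{(L2)} are true and \textup{(L1)}
is false in this model too.
\end{proposition}

\begin{proof}
Fix an interval of level $n$ by its rank from the left, and write $Z_j$ for its
count at level $j\ge n$. Given the first $j$ levels, $Z_{j+1}-Z_j$ is binomial
with parameters $2^j$ and $2^{-j}Z_j$. So for $0\le u\le1$,
\[
\Ex\,e^{uZ_{j+1}}\le\Ex\,e^{(u+e^u-1)Z_j}\le\Ex\,e^{(2u+u^2)Z_j}.
\]
The numbers $u_j=2^{2^{n-j}}-1\ge2^{n-j}\log2$ satisfy
$u_j=2u_{j+1}+u_{j+1}^2$ and $u_n=1$. Hence $\Ex\,e^{u_kZ_k}\le e$, and
Markov's inequality gives $\Prob(Z_k>2k\,2^{k-n})\le e\,4^{-k}$. Summing over
the $2^n$ intervals and over $n\le k$ shows that \eqref{eq:A} holds almost
surely. This is all that the proof of Theorem~\ref{thm:UL} uses.

By Chebyshev's inequality, if some events have pairwise non-positive
correlations and their probabilities add up to $\mu$, then the probability that
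none occurs is at most $1/\mu$. We apply this twice, each time followed by the
Borel--Cantelli lemma.

An interval of level $2j$ is still undivided at level $3j$ with probability
$\prod_{2j\le i<3j}(1-2^{-i})^{2^i}$, which is at least $3^{-j}$ for $j\ge2$.
For two given intervals, $1-2^{-i}$ is replaced by
$1-2\cdot2^{-i}\le(1-2^{-i})^2$, so the correlations are non-positive. Here
$\mu\ge(4/3)^j$. Thus $Y_{2j,3j}=1$ for all large $j$ almost surely, and the
proof of Theorem~\ref{thm:LS} applies unchanged.

Finally, put $m=2^j$ and $L=\lceil\sqrt j\,\rceil$. An interval of level $j$
receives at least $L$ gaps in the next step with probability at least
$\binom mLm^{-L}(1-1/m)^m\ge L^{-L}/4$. If one interval receives $v$ gaps, the
number received by another is binomial with parameters $m-v$ and $1/(m-1)$.
This is stochastically decreasing in $v$, so the correlations are again
non-positive. Here $\mu\ge2^{j/2}$ for large $j$. Thus $X_{j,j+1}>\sqrt j$ for
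all large $j$ almost surely, with at least $L$ new gaps in one interval. The
proof of Theorem~\ref{thm:US} now applies with $R=\sqrt j\,b_{j+1}$ and
$r=R/\sqrt{|\log R|}=R^{1+\Psi(R)/2}$.
\end{proof}

\end{document}
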